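\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,centering,textwidth=145mm,textheight=210mm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\title[Tame morphisms from the generic curve]{Tame morphisms from the
  generic curve to the projective line in characteristic~2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
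  An ordinary curve over a perfect field of characteristic~$2$ carries
  a canonical ternary quadratic form, which is isotropic exactly when
  the curve is a tame cover of the projective line. We compute this
  form for hyperelliptic curves. We deduce that the generic curve of
  genus $g\geq3$ is not a tame cover of the line over the perfect
  closure of its field of definition. It becomes one over an extension
  of degree~$2^g$, and the degree of every finite extension with this
  property is divisible by~$2^g$.
\end{abstract}

\maketitle

All fields below have characteristic~$2$. The letter $k$ denotes a
perfect field, and $X$ a curve over $k$, always smooth, projective and
geometrically connected. We write $K=k(X)$, and we let $g$ be the
genus and $\gamma$ the $2$-rank of $X$; the curve is \emph{ordinary}
if $\gamma=g$. A finite morphism $X\to\PP^1$ is \emph{tame} if all its
ramification indices over $\overline k$ are odd. We say that a finite
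extension $k'$ of $k$ \emph{tames} $X$ if there is a tame morphism
$X_{k'}\to\PP^1_{k'}$. Fix a perfect field $F$. For $g\geq3$, the
function field $F(M_g)$ of the moduli space carries a tautological
curve of genus~$g$; by the \emph{generic curve} we mean its scalar
extension to the perfect closure of $F(M_g)$.

\begin{theo}
  \label{th:main}
  The generic curve of genus $g\geq3$ has no tame morphism to $\PP^1$,
  and the least degree of an extension that tames it is~$2^g$. More
  precisely:
  \begin{enumerate}
  \item[\emph{(i)}]
    for every $g\geq1$, each finite extension of the perfect closure
    of $F(u,w)$ that tames the ordinary curve of genus $g$
    \[
      y^2+y=x+\sum_{i=1}^g\frac{u^{2i-1}}{x+w^{2i-1}}
    \]
    has degree divisible by~$2^g$;
  \item[\emph{(ii)}]
    each finite extension that tames the generic curve of genus $g$
    has degree divisible by~$2^g$;
  \item[\emph{(iii)}]
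    a curve of $2$-rank $\gamma$ over a perfect field is tamed by an
    extension of degree at most $2^\gamma$, provided it is ordinary or
    has a divisor of odd degree.
  \end{enumerate}
\end{theo}

The three assertions are proved in Section~\ref{sec:proof}, in
Propositions~\ref{prop:val}, \ref{prop:gen} and~\ref{prop:upper}. They
imply the first sentence of the theorem, since the generic curve is
ordinary. Two consequences are immediate. By taking perfect closures,
we see from~(ii) that a finite extension of $F(M_g)$ over which the
tautological curve has a tame morphism has separable degree divisible
by~$2^g$. Also, (iii) applies to all curves of even genus: over a
perfect field the divisor of a nonzero exact differential has the form
$2D$, and $\deg D=g-1$.

The existence problem for tame morphisms goes back to
Fulton~\cite{Fu}, whose construction by generic projection excludes
characteristic~$2$. Schr\"oer~\cite{Sc} showed that there is no tame
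morphism over $F(M_g)$ itself. His obstruction is the absence of a
rational theta characteristic, and it disappears over the perfect
closure. Sugiyama and Yasuda~\cite{SY} proved that every curve over an
algebraically closed field of characteristic~$2$ has a tame morphism
to $\PP^1$; see also~\cite{AT}. The work closest to ours is that of
Kedlaya, Litt and Witaszek~\cite{KLW}. They proved the same statement
over finite fields, and found ordinary elliptic curves over infinite
perfect fields for which it fails. To our knowledge, the case of the
generic curve over a perfect field had remained open, as had the size
of the extension that a curve may require.

The cocycle and the conic of Section~\ref{sec:form} are due to
Sugiyama and Yasuda. Their use as an obstruction over a perfect field
is taken from~\cite{KLW}, and the language of projective structures
from Hoshi~\cite{Ho}. We include proofs because we need these objects
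over valuation rings. The new steps are the decomposition of the
obstruction of a hyperelliptic curve into $g$ quaternion symbols, the
detection of each symbol by its own valuation, and a parity argument
which makes the resulting bound sharp. The last section gives
counterexamples of every positive genus over all infinite finitely
generated fields (Theorem~\ref{th:fg}), and shows that the obstruction
can vanish as soon as the $2$-rank drops (Theorem~\ref{th:nonord}).

\section{The form $q_t$}
\label{sec:form}

A function $t\in K$ is \emph{separating} if $dt\neq0$. Every $f\in K$
then has a unique expression
\[
  f=f_0^4+f_1^4t+f_2^4t^2+f_3^4t^3,\qquad f_i\in K,
\]
and $df=(f_1^2+f_3^2t)^2\,dt$. If $f$ is separating too, put
\[
  \theta(f,t)=\Bigl(\frac{f_1f_3+f_2^2}{f_1^2+f_3^2t}\Bigr)^2dt .
\]
This is an exact differential. Its formation commutes with finite
separable extensions of $K$ and with extensions of the perfect field
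$k$.

\begin{lemm}
  \label{lem:theta}
  Let $f$, $t$, $s$ be separating.
  \begin{enumerate}
  \item[\emph{(a)}]
    We have $\theta(f,s)=\theta(f,t)+\theta(t,s)$ and
    $\theta(f,t)=\theta(t,f)$.
  \item[\emph{(b)}]
    If $t$ is a uniformizer at a closed point $P$, then $\theta(f,t)$
    is regular at $P$ if and only if $v_P(f+h^4)$ is odd for some
    $h\in K$.
  \end{enumerate}
\end{lemm}

\begin{proof}
  (a) The first three Hasse derivatives of $f$ with respect to $t$ are
  $D_1=f_1^4+f_3^4t^2$, $D_2=f_2^4+f_3^4t$ and $D_3=f_3^4$. Hence
  \[
    N_t(f):=D_1D_3+D_2^2=(f_1f_3+f_2^2)^4,\qquad
    \theta(f,t)=N_t(f)^{1/2}D_1^{-1}\,dt.
  \]
  Let $t_1$, $t_2$, $t_3$ be the Hasse derivatives of $t$ with respect
  to $s$. Those of $f$ with respect to $s$ are $D_1t_1$,
  $D_1t_2+D_2t_1^2$ and $D_1t_3+D_3t_1^3$. Therefore
  $N_s(f)=t_1^4N_t(f)+D_1^2N_s(t)$, which gives the first identity.
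  The second follows by taking $s=f$.

  (b) Let $v_i=v_P(f_i)$ and $m=\min(4v_1+1,4v_3+3)$. The terms
  $f_i^4t^i$ have distinct valuations modulo~$4$, so $h$ exists if and
  only if $4v_2+2>m$. On the other hand,
  \[
    v_P(f_1^2+f_3^2t)=\tfrac12(m-1)\leq v_1+v_3 .
  \]
  Thus $\theta(f,t)$ is regular if and only if
  $2v_2\geq\frac12(m-1)$, which is the same condition.
\end{proof}

For the rest of this section, $A$ is a valuation ring with fraction
field $k$, possibly $k$ itself, and $\cX$ is a smooth projective model
of $X$ over $A$. The ring $A$ and its residue field are perfect. A
\emph{coordinate} on an open set $U\subset\cX$ is a function
$t\in\cO(U)$ such that $dt$ generates $\Omega_{\cX/A}$ on $U$. Then
$1,t,t^2,t^3$ is a basis of $\cO_U$ over $\cO_U^4$, and the sheaf
$B=d\cO_\cX$ of exact differentials restricts to $\cO_U^2\,dt$.

A \emph{projective structure} on $\cX$ is a map $\sigma$ from
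separating functions to $dK$ such that
\[
  \sigma(f)+\sigma(t)=\theta(f,t)
\]
for all $f$, $t$, and such that $\sigma(t)\in B(U)$ whenever $t$ is a
coordinate on $U$. If $f\colon X\to\PP^1$ is tame, then
Lemma~\ref{lem:theta}, applied over $\overline k$, shows that
$t\mapsto\theta(f,t)$ is a projective structure on $X$. It vanishes
at $f$.

\begin{lemm}
  \label{lem:exist}
  The curve $X$ has a projective structure. If the special fibre of
  $\cX$ is ordinary, then $\cX$ has exactly one, and it induces the
  unique projective structure on each of the generic and special
  fibres.
\end{lemm}

\begin{proof}
  Cover $\cX$ by open sets $U_i$ with coordinates $t_i$. The
  $\theta(t_i,t_j)$ form a cocycle with values in $B$, compatible with
  restriction to the fibres, and projective structures correspond to
  its trivializations. Consider the exact sequence
  $0\to\cO\to\cO\to B\to0$, whose first map is squaring. If the
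  special fibre is ordinary, squaring is bijective on
  $H^0(\cX,\cO)=A$ and on the free $A$-module $H^1(\cX,\cO)$. Hence
  $H^0(\cX,B)=H^1(\cX,B)=0$, and likewise on the fibres.

  For arbitrary $X$, the curve $X_{\overline k}$ has a tame morphism
  by the theorem of Sugiyama and Yasuda quoted above. The class of the
  cocycle in $H^1(X,B)$ thus vanishes over $\overline k$, hence
  over~$k$.
\end{proof}

Let $\sigma$ be a projective structure on $\cX$. Regard $K/K^4$ as a
$K$-vector space of dimension~$3$ by letting $\lambda\in K$ act as
multiplication by $\lambda^4$. For $t$ separating, write
$\sigma(t)=b^2dt$ and define a quadratic form on this space by
\[
  q_t(f)=bf_1^2+f_1f_3+btf_3^2+f_2^2 .
\]
For separating $f$, the relation $\sigma(f)=\sigma(t)+\theta(f,t)$
reads
\begin{equation}
  \label{eq:q}
  q_t(f)^2\,(dt)^2=\sigma(f)\,df .
\end{equation}
Consequently $q_s=(dt/ds)\,q_t$ for every separating $s$.

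If $t$ is a coordinate on $U$, the relations $i^2=b$, $j^2=bt$,
$ij+ji=1$ define an Azumaya algebra of degree~$2$ on $U$, and $q_t$ is
the squaring form on its elements $f_2+f_1i+f_3j$ of trace zero. The
equations $q_t=0$ on $\cO/\cO^4$ therefore glue to a smooth conic
bundle $\cQ_\sigma\to\cX$. Let $\beta(\sigma)\in\Br(\cX)$ be its
class. Denote by $[a,c)$ the quaternion algebra with generators $\xi$,
$\zeta$ and relations $\xi^2+\xi=a$, $\zeta^2=c$,
$\zeta\xi=(\xi+1)\zeta$. Taking $\xi=ij$ and $\zeta=i$, we get
\begin{equation}
  \label{eq:beta}
  \beta(\sigma)=[b^2t,b)\quad\text{in }\Br(K),
\end{equation}
the class being zero if $b=0$. We identify $\Br(X)$ with a subgroup of
$\Br(K)$. When $X$ is ordinary we write $\beta_X$ for $\beta(\sigma)$.

\begin{prop}
  \label{prop:crit}
  The curve $X$ has a tame morphism to $\PP^1$ if and only if
  $\beta(\sigma)=0$ for some projective structure $\sigma$ on $X$.
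\end{prop}

\begin{proof}
  A nonzero isotropic vector of $q_t$ has $(f_1,f_3)\neq(0,0)$, so it
  is separating. By~\eqref{eq:q}, the class $\beta(\sigma)$ vanishes
  if and only if $\sigma(f)=0$ for some $f$. This proves necessity.

  For the converse we may assume that $k$ is infinite, since every
  curve over a finite field has a tame morphism~\cite{KLW}. We follow
  the method of~\cite{SY}. The set of $f$ with $\sigma(f)=0$ is stable
  under $f\mapsto a^4f+h^4$, for $a\neq0$, and under $f\mapsto f^3$,
  because $\theta(a^4f+h^4,f)=\theta(f^3,f)=0$. Its elements satisfy
  the conditions of Lemma~\ref{lem:theta}(b) at every point.

  Fix a closed point $P$. After multiplying $f$ by a fourth power, we
  may assume that $f$ is regular outside $P$ and that $v_P(df)=-m-1$
  with $m>12g+2$. Then $m$ is odd and $v_P(f+h^4)=-m$ for some
  $h\in K$. By Riemann--Roch there is $h'$, regular outside $P$, with
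  $v_P(h+h')\geq-2g$. Replacing $f$ by $f+h'^4$, we obtain
  $v_P(f)=-m$. Let $Z=\sum d_QQ$ be the divisor of zeros of $df$. Its
  multiplicities $d_Q\geq2$ are even, and
  $\deg Z=2g-2+(m+1)\deg P$. Adding a constant to $f$, we arrange that
  $f$ vanishes at no point of $Z$.

  For each $Q$ in $Z$ there is now $h_Q\in\cO_Q$ with
  $v_Q(f^3+h_Q^4)=d_Q+1$. Put $N=\frac12(m+1)+3g$. Since
  $\deg(NP-\frac12Z)>2g-2$, some $h\in H^0(X,\cO(NP))$ satisfies
  $v_Q(h+h_Q)\geq\frac12d_Q$ for all $Q$ in $Z$. Consider
  $\psi=f^3+h^4$. As $4N<3m$, its only pole has odd order $3m$. As
  $2d_Q>d_Q+1$, it has a zero of odd order $d_Q+1$ at each $Q$ in $Z$.
  The other zeros of $d\psi=f^2df$ are the zeros of $f$. These are
  simple, so $\psi$ has ramification index~$3$ there. Thus $\psi$ is
  tame.
\end{proof}

\section{Decomposition on hyperelliptic curves}
\label{sec:hyp}

Let $C$ be the Cartier operator and let $\nu$ be the \'etale sheaf
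$\Gm/\Gm^2$. On $X$ there are exact sequences
\begin{equation}
  \label{eq:seq}
  1\to\Gm\xrightarrow{\;2\;}\Gm\to\nu\to1,\qquad
  0\to\nu\xrightarrow{\dlog}\Omega\xrightarrow{1-C}\Omega\to0,
\end{equation}
see~\cite[III.4]{Mi}. At the generic point, their boundary maps
compose to a homomorphism $\delta\colon\Omega_K\to\Br(K)$ with kernel
$(1-C)\Omega_K$, such that $\delta(a\,dc/c)=[a,c)$;
see~\cite[\S9.2]{GS}. In particular $\delta(C\omega)=\delta(\omega)$.
Formula~\eqref{eq:beta} becomes $\beta(\sigma)=\delta(tb\,db)$.

In this section $X$ has an equation $y^2+y=R(x)$, where $R\in k(x)$ is
nonconstant and all its poles on $\PP^1$ have odd order. If $R$ has
$g+1$ geometric poles, all simple, then $X$ is ordinary of genus $g$,
by the Hurwitz and Deuring--Shafarevich formulas.

\begin{lemm}
  \label{lem:hyp}
  There is a projective structure $\sigma$ on $X$ with
  $\sigma(x)=dy=R'(x)\,dx$.
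\end{lemm}

\begin{proof}
  Define $\sigma(t)=dy+\theta(x,t)$. We must show that $\sigma(t)$ is
  regular at $P$ when $t$ is a uniformizer at $P$, and we may do so
  over $\overline k$. If $P$ is not above a pole of $R$, then $dy$ is
  regular and $x$ is unramified at $P$, so both terms are regular.

  Suppose that $P$ is above a pole. From $R=y+y^2$ we get
  $\theta(R,y)=dy$, so Lemma~\ref{lem:theta}(a) gives
  \[
    \sigma(t)=\theta(x,R)+\theta(y,t).
  \]
  The second term is regular because $v_P(y)$ is odd. The first comes
  from $\PP^1$, where it equals $\theta(x,z)+\theta(R,z)$ for a
  uniformizer $z$ at the pole. Both summands are regular by
  Lemma~\ref{lem:theta}(b).
\end{proof}

\begin{prop}
  \label{prop:dec}
  Let $b=p(x)+\sum_{i=1}^n s_i/(x-e_i)$, with $p\in k[x]$,
  $s_i\in k^\times$ and distinct $e_i\in k$. Then, in $\Br(k(x))$,
  \[
    \delta(xb\,db)=\sum_{i=1}^n[\rho_i,\,x-e_i),\qquad\text{where}\quad
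    \rho_i=s_i\Bigl(p(e_i)+\sum_{j\neq i}\frac{s_j}{e_i-e_j}\Bigr).
  \]
\end{prop}

\begin{proof}
  Expand $xb\,db$ in partial fractions. A power of $C$ annihilates the
  polynomial part and the terms with a pole of order at least~$2$, so
  only the residues contribute. With $z=x-e_i$ and
  $b=s_iz^{-1}+r_0+r_1z+\cdots$, we have
  \[
    b\,db=\bigl(s_i^2z^{-3}+s_ir_0z^{-2}+2s_ir_1z^{-1}+\cdots\bigr)\,dz .
  \]
  As $x=e_i+z$, the residue of $xb\,db$ at $e_i$ is $s_ir_0=\rho_i$.
\end{proof}

\begin{coro}
  \label{cor:hyp}
  Let $X$ be the ordinary curve
  $y^2+y=a+c_0x+\sum_{i=1}^g c_i/(x-e_i)$, with $a\in k$,
  $c_0,\dots,c_g\in k^\times$ and distinct $e_i\in k$. Then
  \[
    \beta_X=\sum_{i=1}^g[\alpha_i,\,x-e_i),\qquad\text{where}\quad
    \alpha_i=c_i\Bigl(c_0+\sum_{j\neq 0,i}\frac{c_j}{(e_i-e_j)^2}\Bigr).
  \]
  The curve has a tame morphism to $\PP^1$ if and only if this sum
  vanishes in $\Br(K)$.
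\end{coro}

\begin{proof}
  We have $R'=b^2$ with $b=c_0^{1/2}+\sum_{i\geq1} c_i^{1/2}/(x-e_i)$.
  Apply Lemma~\ref{lem:hyp} and Proposition~\ref{prop:dec}, noting
  that $\alpha_i=\rho_i^2$ and $[\rho^2,c)=[\rho,c)$. The last
  assertion is Proposition~\ref{prop:crit}, the projective structure
  being unique.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Write $\wp(a)=a^2+a$, and let $\chi_a$ be the Galois character defined
by the equation $T^2+T=a$. Over a henselian field, a character is
\emph{ramified} if it is nontrivial on the inertia group. A bar
denotes a residue class. We begin with the curves
\begin{equation}
  \label{eq:curve}
  X\colon\quad y^2+y=x+\sum_{i=1}^g\frac{c_i}{x-e_i}.
\end{equation}

\begin{lemm}
  \label{lem:alt}
  Let $v$ be a henselian valuation on $k$, with residue field
  $\kappa$. Assume that $v(c_i)=0$ for all $i$ and $v(e_i-e_j)<0$ for
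  $i\neq j$. If the curve~\eqref{eq:curve} has a tame morphism to
  $\PP^1$, then for each $i$ either $\chi_{e_i}$ is unramified or
  $\overline{c}_i\in\wp(\kappa)$.
\end{lemm}

\begin{proof}
  Suppose that $\chi_{e_i}$ is ramified. Put $z=x-e_i$, and let $H$ be
  the henselization of $k(z)$ at the Gauss valuation. Its residue
  field is $\kappa(z)$. The equation of $X$ reads $y^2+y=e_i+r$ with
  $r\in H$ integral.

  We claim that $H(y)$ also has residue field $\kappa(z)$. Let
  $\eta^2+\eta=e_i$. The quadratic extension $k(\eta)/k$ is ramified
  and $\kappa$ is perfect, so $k(\eta)$ has residue field $\kappa$.
  The only extension to $k(\eta)(z)$ of the Gauss valuation of $k(z)$
  is the Gauss valuation. Hence $H(\eta)$ is quadratic over $H$, with
  residue field $\kappa(z)$. Since $\wp(y+\eta)=r$, the residue field
  of $H(y,\eta)$ is generated over $\kappa(z)$ by a root of
  $T^2+T=\overline r$. If the claim failed, that root would lie in the
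  residue field of $H(y)$. By Hensel's lemma, $H(y)$ would contain
  $y+\eta$. It would then equal $H(\eta)$, whose residue field is
  $\kappa(z)$. This contradiction proves the claim.

  We now restrict the formula of Corollary~\ref{cor:hyp} to $H(y)$.
  Each $\alpha_j$ is a unit with residue $\overline c_j$. For
  $j\neq i$, the element
  \[
    x-e_j=(e_i-e_j)\Bigl(1+\frac{z}{e_i-e_j}\Bigr)
  \]
  is the product of a square of $k$ and a unit with residue~$1$. By
  Hensel's lemma that unit is a value of $S^2+ST+\alpha_jT^2$, so
  $[\alpha_j,x-e_j)$ splits over $H$. Since $\beta_X=0$, it follows
  that $[\alpha_i,z)$ splits over $H(y)$. By the claim, a primitive
  zero of its norm form reduces to a nontrivial zero of the norm form
  of $[\overline c_i,z)$ over $\kappa(z)$. So $z$ is a norm from
  $\kappa(z)[T]/(T^2+T+\overline c_i)$. If
  $\overline c_i\notin\wp(\kappa)$, all nonzero norms have even order
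  at $z=0$. Therefore $\overline c_i\in\wp(\kappa)$.
\end{proof}

\begin{prop}
  \label{prop:val}
  Let $k$ be the perfect closure of a field $k_0$ with a normalized
  discrete valuation $v$ and residue field $\kappa_0$. Let
  $c_i,e_i\in k_0$ satisfy $v(c_i)=0$ and $v(e_i)=1-2i$ for
  $1\leq i\leq g$. Assume that $\overline c_1,\dots,\overline c_n$ are
  linearly independent in $\kappa_0/\wp(\kappa_0)$, for some
  $n\leq g$. Then every finite extension of $k$ that tames the
  curve~\eqref{eq:curve} has degree divisible by~$2^n$.
\end{prop}

\begin{proof}
  Let $G$ be the absolute Galois group of the henselization $k^h$, and
  let $I$ be its inertia group. These groups are the same as for
  $k_0^h$. Every nonempty sum of distinct $e_i$ has odd negative
  valuation in $k_0$, so the $\chi_{e_i}$ restrict to independent
  characters of $I$. By hypothesis, $\chi_{c_1},\dots,\chi_{c_n}$ are
  independent characters of $G/I$.

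  If $k'$ tames $X$, then $k'\otimes_kk^h$ is a product of fields that
  tame $X_{k^h}$, and their degrees add up to $[k':k]$. Let
  $G'\subset G$ be the open subgroup attached to one of them. Let $J$
  be the set of $i\leq n$ such that $\chi_{e_i}$ is trivial on
  $I\cap G'$. Then $2^{|J|}$ divides $[I:I\cap G']$. For the other
  $i\leq n$, Lemma~\ref{lem:alt} shows that $\chi_{c_i}$ is trivial on
  $G'I$. Hence $2^{n-|J|}$ divides $[G:G'I]$. The product of these two
  indices is $[G:G']$, which is therefore divisible by~$2^n$.
\end{proof}

Assertion~(i) of the theorem is the case $k_0=F(u,w)$, $v=-\deg_w$,
$c_i=u^{2i-1}$, $e_i=w^{2i-1}$ and $n=g$. Indeed, no polynomial of odd
degree in $u$ belongs to $\wp(F(u))$.

To reach the generic curve we specialize the quadratic form.

\begin{lemm}
  \label{lem:spec}
  Let $\cX$ be a smooth projective model of $X$ over a valuation ring
  $A$ of $k$, with ordinary special fibre $X_0$. If $X$ has a tame
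  morphism to $\PP^1$, then so does $X_0$.
\end{lemm}

\begin{proof}
  Let $\sigma$ be the projective structure of $\cX$, and let $t$ be a
  coordinate near the generic point of $X_0$. The local ring of $\cX$
  at that point is a valuation ring of $K$, because it is essentially
  \'etale over the Gauss valuation ring of $k(t)$. The form $q_t$ has
  coefficients in this ring, and it reduces to the corresponding form
  of $X_0$ by Lemma~\ref{lem:exist}. It is isotropic by
  Proposition~\ref{prop:crit}. Reducing a primitive zero gives
  $\beta_{X_0}=0$, and we apply Proposition~\ref{prop:crit} to $X_0$.
\end{proof}

The valuation rings we need are obtained as follows. For $g\geq2$, let
$S$ be the Hilbert scheme over $F$ of smooth tricanonically embedded
curves of genus $g$. It is smooth and irreducible~\cite{DM}. A curve
$X_0$ of genus $g$ over a perfect field $\kappa\supset F$ is the fibre
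at a point $s\in S(\kappa)$. A regular system of parameters of
$S_\kappa$ at $s$ defines a valuation ring that dominates the local
ring at $s$ and has residue field $\kappa$. Let $A$ be the perfect
closure of its henselization. The morphism $\Spec A\to S$ is dominant,
and the universal curve pulls back to a curve $\cX$ over $A$ with
special fibre $X_0$. We call $\cX$ a \emph{generic deformation} of
$X_0$. For $g\geq3$ its generic fibre is a scalar extension of the
generic curve. For elliptic curves the same construction applies, with
$S$ the space of nonsingular Weierstrass equations.

\begin{prop}
  \label{prop:gen}
  Every finite extension that tames the generic curve of genus
  $g\geq3$ has degree divisible by~$2^g$.
\end{prop}

\begin{proof}
  Let $X/k$ be the generic curve and let $k'$ tame it. Take a generic
  deformation $\cX/A$ of the curve $X_0/\kappa$ of
  Theorem~\ref{th:main}(i), and let $L\supset k$ be the fraction field
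  of $A$. Write $k'\otimes_kL=\prod_jL_j$, and let $\kappa_j$ be the
  residue field of the henselian field $L_j$. Each $L_j$ tames $X_L$,
  so $\kappa_j$ tames $X_0$ by Lemma~\ref{lem:spec}. Thus $2^g$
  divides $[\kappa_j:\kappa]$, which divides $[L_j:L]$. Summing over
  $j$ gives the result.
\end{proof}

The upper bound requires a parity invariant. Let $\sigma$ be a
projective structure on a model $\cX/A$ as in Section~\ref{sec:form}.
The determinant $\PGL_2\to\nu$ sends the class of the conic bundle
$\cQ_\sigma$ to an element $\widetilde\beta\in H^1(\cX,\nu)$, whose
boundary in $H^2(\cX,\Gm)$ is $\beta(\sigma)$. Set
\[
  \varepsilon(\sigma)=\dlog\widetilde\beta\in H^1(\cX,\Omega_{\cX/A})=A .
\]
This construction commutes with extension of the perfect ground field
and with restriction to the fibres.

Take $A=k$. The Cartier operator acts on $H^1(X,\Omega)=k$ as the
square root, so~\eqref{eq:seq} yields exact sequences
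\[
  H^0(X,\Omega)\to H^1(X,\nu)\xrightarrow{\dlog}\FF_2,\qquad
  \Pic(X)\to H^1(X,\nu)\to\Br(X).
\]
In particular $\varepsilon(\sigma)\in\FF_2$. The composite
$\Pic(X)\to\FF_2$ is the degree modulo~$2$. Consequently
\begin{equation}
  \label{eq:parity}
  \beta(\sigma)\in\delta\bigl(H^0(X,\Omega)\bigr)
  \iff
  \varepsilon(\sigma)=0\text{ or $X$ has a divisor of odd degree.}
\end{equation}

\begin{lemm}
  \label{lem:parity}
  The invariant $\varepsilon$ vanishes for every ordinary curve of odd
  genus.
\end{lemm}

\begin{proof}
  Take $F=\FF_2$. For a generic deformation of an ordinary curve, the
  element $\varepsilon\in A$ belongs to $\FF_2$, as one sees on the
  generic fibre. It therefore has the same value on both fibres. Since
  $S$ is irreducible, and since we may first extend scalars, all
  ordinary curves of a given genus have the same invariant. It
  suffices to treat one curve of each odd genus $g$.

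  Let $k$ be the perfect closure of $\FF_2(u,w)$, and let $X$ be given
  by
  \[
    y^2+y=w+\frac1{p(x)},\qquad p(x)=x^{g+1}+x+u .
  \]
  As $p'=1$, this curve is ordinary of genus $g$, and
  Lemma~\ref{lem:hyp} gives $b=1/p$. Hence $\beta_X=\delta(\omega)$
  with $\omega=x\,dx/p^3$. On $\PP^1$, the differential $C^2\omega$
  has at most simple poles, all among the roots of $p$. Since $x$ is
  wildly ramified above these roots, $C^2\omega$ is regular on $X$.
  Thus $\beta_X\in\delta(H^0(X,\Omega))$.

  By~\eqref{eq:parity}, it remains to show that $X$ has no point of
  odd degree. Such a point would give a point over an extension $E$ of
  odd degree of the henselization of $k$ at $v=-\deg_w$. The
  polynomial $p$ is separable, irreducible and of even degree over
  $\FF_2(u)$, so it has no root in the residue field of $E$. Hence
  $1/p$ takes integral values on $\PP^1(E)$, and the equation of $X$
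  forces $\chi_w$ to be unramified over $E$. This is impossible,
  because $\chi_w$ is ramified over the henselization of $k$ and the
  degree of $E$ is odd.
\end{proof}

\begin{prop}
  \label{prop:upper}
  If $X$ is ordinary or has a divisor of odd degree, then an extension
  of $k$ of degree at most $2^\gamma$ tames $X$.
\end{prop}

\begin{proof}
  Choose a projective structure $\sigma$ by Lemma~\ref{lem:exist}. A
  curve of even genus has a divisor of odd degree, as noted after
  Theorem~\ref{th:main}. So in all cases, Lemma~\ref{lem:parity}
  and~\eqref{eq:parity} give $\beta(\sigma)=\delta(\omega)$ with
  $\omega\in H^0(X,\Omega)$. The operator $1-C$ on
  $H^0(X_{\overline k},\Omega)$ is surjective, with kernel of order
  $2^\gamma$. The solutions of $\eta-C\eta=\omega$ thus form a
  Galois-stable set of $2^\gamma$ elements. Each of them is defined
  over an extension of degree at most $2^\gamma$. Over that extension
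  $\beta(\sigma)$ vanishes, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Finitely generated fields and non-ordinary curves}

The theorem of~\cite{KLW} for finite fields extends to no other
finitely generated field, in any positive genus, even if purely
inseparable extensions are allowed.

\begin{theo}
  \label{th:fg}
  Let $k$ be the perfect closure of a field $k_0$, and let $g\geq1$.
  \begin{enumerate}
  \item[\emph{(i)}]
    If $k_0$ is a local field or an infinite finitely generated field,
    then some curve of genus $g$ over $k_0$ is tamed by no extension
    of $k$ of odd degree.
  \item[\emph{(ii)}]
    If $k_0$ is finitely generated of transcendence degree at
    least~$2$ over $\FF_2$, then there is a curve of genus $g$ over
    $k_0$ for which the least degree of an extension of $k$ that tames
    it is~$2^g$.
  \end{enumerate}
\end{theo}

\begin{proof}
  Use the natural valuation in the local case, and a divisorial
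  valuation otherwise. The residue field $\kappa_0$ is finitely
  generated, so $\kappa_0/\wp(\kappa_0)\neq0$. Under the hypothesis
  of~(ii), $\kappa_0$ has positive transcendence degree, and this
  quotient is infinite: the elements $\varpi^{1-2i}$, $i\geq1$, are
  independent in it if $\varpi$ is a uniformizer of a discrete
  valuation of $\kappa_0$. Apply Proposition~\ref{prop:val} with $n=1$
  for~(i). For~(ii), apply it with $n=g$ and use
  Proposition~\ref{prop:upper}.
\end{proof}

A curve that is not ordinary has many projective structures, and this
freedom may be enough to cancel all the symbols of
Proposition~\ref{prop:dec} at once. The next theorem includes curves
of $2$-rank $g-1$, namely those with $\deg P=3$.

\begin{theo}
  \label{th:nonord}
  Let $X$ be the curve $y^2+y=P(x)+\sum_{i=1}^nc_i/(x-e_i)$ over a
  perfect field $k$, where $P\in k[x]$ has odd degree at least~$3$ and
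  the $e_i\in k$ are distinct. If $c_1,\dots,c_n\in k$ are linearly
  independent over $\FF_2$, then $X$ has a tame morphism to $\PP^1$
  over $k$.
\end{theo}

\begin{proof}
  Since $\deg P\geq3$, the differential $dx$ is regular on $X$. By
  Lemma~\ref{lem:hyp}, for each $\lambda\in k$ there is a projective
  structure with $\sigma_\lambda(x)=dy+\lambda^2dx$. Put
  $s_i=c_i^{1/2}$. Proposition~\ref{prop:dec} gives
  \[
    \beta(\sigma_\lambda)=\sum_{i=1}^n[\rho_i+s_i\lambda,\,x-e_i),
  \]
  with $\rho_i\in k$ independent of $\lambda$. The equations
  $z_i^2+z_i=s_i\lambda$, for $1\leq i\leq n$, define a smooth
  subgroup $U$ of $\Ga^{n+1}$ of dimension~$1$. It is connected
  because the $s_i$ are linearly independent over $\FF_2$. As $k$ is
  perfect, $U\simeq\Ga$. The equations $z_i^2+z_i=\rho_i+s_i\lambda$
  define a torsor under $U$, which therefore has a $k$-point. For the
  corresponding $\lambda$ we have $\beta(\sigma_\lambda)=0$, and
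  Proposition~\ref{prop:crit} completes the proof.
\end{proof}

\end{document}
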